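\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath,latexsym,tikz,enumitem,hyperref}
\usepackage[hmargin=1in,vmargin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{question}[thm]{Question}

\newcommand{\sU}{\mathsf{U}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\be}{\beta}
\newcommand{\ol}{\overline}
\newcommand{\nk}[1]{\langle #1\rangle}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\up}{up}
\DeclareMathOperator{\dn}{dn}

\begin{document}

\title{The exact extent of rank symmetry in distributive lattices for fences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A fence is a poset whose Hasse diagram is a path. For a fence with $n$ elements, let $r_k$ be the number of lower order ideals of size $k$. Elizalde and Sagan proved that $r_k=r_{n-k}$ if the number of segments is odd and $k$ does not exceed the length of either end segment. We determine, for every fence, all $k$ for which this equality holds. The values $k<n/2$ at which it fails form an interval, and both ends of the interval can be read off from the segment lengths. We construct an injection between filters and ideals of size $k$ which is a bijection in every case of equality. In the remaining cases we give sharp bounds for the ratio and the difference of $r_k$ and $r_{n-k}$. We also find all other equalities $r_i=r_j$, and we extend partial symmetry to a pair of statistics on arbitrary subsets, again with the exact range.
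\end{abstract}

\begin{flushleft}
\small {\bf Keywords:} distributive lattice, fence, filter, interlacing, necklace, order ideal, rank, symmetric, transfer matrix\\[5pt]
\small {\bf 2020 AMS subject classification:} 06A07 (Primary) 05A15, 05A19, 05A20, 06D05 (Secondary)
\end{flushleft}

\section{Introduction}

This paper compares the number of ideals and the number of filters of a given size in a fence. It is convenient to describe fences by words in two letters $\sU$ and $\sD$. Given such a word $w=w_1w_2\ldots w_{n-1}$, the {\em fence} $F(w)$ is the poset on $x_1,\ldots,x_n$ whose covers are $x_i\lhd x_{i+1}$ when $w_i=\sU$ and $x_i\rhd x_{i+1}$ when $w_i=\sD$. A {\em run} of $w$ is a maximal factor of equal letters, and the corresponding chain of $F(w)$ is a {\em segment}. The fence usually attached to a composition $\be=(\be_1,\ldots,\be_s)$ is
$$
F(\be)=F(\sU^{\be_1}\sD^{\be_2}\sU^{\be_3}\ldots).
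$$
We write $|w|$ for the length of $w$, $w^R$ for its reversal, and $\ol{w}$ for the word obtained by exchanging the two letters. The dual of $F(w)$ is $F(\ol{w})$. The reflection $x_i\mapsto x_{n+1-i}$ shows that this dual is isomorphic to $F(w^R)$.

Let $\cI_k(w)$ be the set of {\em ideals} (lower order ideals) of $F(w)$ with $k$ elements, and let $\cU_k(w)$ be the set of {\em filters} (upper order ideals) with $k$ elements. The ideals form a distributive lattice whose rank numbers and rank generating function are
$$
r_k=r_k(w)=\#\cI_k(w)\qquad\text{and}\qquad r(q;w)=\sum_{k=0}^n r_kq^k.
$$
Taking complements gives $\#\cU_k(w)=r_{n-k}(w)=r_k(\ol{w})$. The polynomials $r(q;w)$ occur as numerators and denominators of the $q$-rational numbers of Morier-Genoud and Ovsienko~\cite{MGO}, who conjectured that they are unimodal. McConville, Sagan, and Smyth~\cite{MSS} proposed a stronger statement, and Kantarc\i\ O\u{g}uz and Ravichandran proved it. Their theorem also says which of the two alternatives below occurs.

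\begin{thm}[\cite{OR}]\label{interlace}
The rank numbers of every fence satisfy
$$
r_n\le r_0\le r_{n-1}\le r_1\le\ldots\le r_{\lfloor n/2\rfloor}\qquad\text{or}\qquad r_0\le r_n\le r_1\le r_{n-1}\le\ldots\le r_{\lceil n/2\rceil}.
$$
\end{thm}

If $w$ is a palindrome then $F(w)$ is self-dual, so $r_k=r_{n-k}$ for all $k$. No other fence has a symmetric rank sequence; see the paper of Kogiso, Miyamoto, Ren, Wakui, and Yanagawa~\cite[Theorem 3.6]{KMRWY}. Elizalde and Sagan showed by a bijection that some of the symmetry can nevertheless survive.

\begin{thm}[\cite{ES}]\label{ESthm}
If $s$ is odd and $k\le\min\{\be_1,\be_s\}$, then the fence $F(\be_1,\ldots,\be_s)$ has $r_k=r_{n-k}$.
\end{thm}

Our aim is to replace this sufficient condition by one which is necessary and sufficient, with no restriction on the fence or on $k$. Two pieces of data are needed. A word which is not a palindrome factors uniquely as
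\begin{equation}\label{factor}
w=u\,X\,v\,\ol{X}\,u^R,
\end{equation}
where $X$ is a letter and the words $u,v$ may be empty. The first piece of data is the {\em margin} $m=|u|$. For $F(\be)$ we have $m=0$ when $s$ is even. When $s$ is odd,
$$
m=\be_1+\cdots+\be_{j-1}+\min\{\be_j,\be_{s+1-j}\},
$$
where $j$ is the least index with $\be_j\ne\be_{s+1-j}$. In particular, $m\ge\min\{\be_1,\be_s\}$ in this case.

The second piece of data is a {\em necklace}, by which we mean a sequence of an odd number of positive integers, called {\em parts}, considered up to rotation. Its {\em size} is the sum of its parts. A nonempty word $z$ with run lengths $c_1,\ldots,c_p$ determines the necklace
$$
\nu(z)=\begin{cases}
\nk{c_1,c_2,\ldots,c_p}&\text{if $p$ is odd,}\\
\nk{c_1+c_p,c_2,\ldots,c_{p-1}}&\text{if $p$ is even.}
\end{cases}
$$
The {\em core} of the word~\eqref{factor} is the necklace $\nu(vX)$, which has size $n-2m-2$. A necklace is {\em exceptional} if it has the form
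$$
\nk{d,1,a,1,e}\qquad\text{with } d+e=a+1.
$$
Such a necklace has largest part $a$ and size $2a+3$. We can now state the main result.

\begin{thm}\label{main}
Suppose that $w$ is not a palindrome. Let $m$ be its margin and let $a$ be the largest part of its core. For $0\le k<n/2$, we have $r_k=r_{n-k}$ if and only if one of the following holds.
\begin{enumerate}
\item[(a)] $k\le m$.
\item[(b)] $k\ge\max\{m+2,\ n-m-a-1\}$.
\item[(c)] The core is exceptional and $k=(n-1)/2$.
\end{enumerate}
\end{thm}

Part (a) contains Theorem~\ref{ESthm}. Each of the three parts gives further equalities, as these fences with $n=7$ show.
\begin{center}
\begin{tabular}{c|c|c|c|l}
$\be$&$m$&core&$r_0,\ldots,r_7$&equality at\\ \hline
$(1,1,1,2,1)$&$2$&$\nk{1}$&$1,3,5,7,6,5,3,1$&$k=2$, by (a)\\
$(1,2,2,1)$&$0$&$\nk{5}$&$1,3,5,6,6,5,2,1$&$k=2,3$, by (b)\\
$(2,1,1,2)$&$0$&$\nk{1,1,1,1,1}$&$1,3,5,5,5,3,2,1$&$k=3$, by (c)
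\end{tabular}
\end{center}
By Theorem~\ref{main}, the values $k<n/2$ with $r_k\ne r_{n-k}$ form an interval starting at $m+1$. Every interval of positive integers less than $n/2$ occurs, since $w=\sU^{m+b}\sD^c\sU^m$ with $b\ge c\ge1$ gives $m+1,\ldots,m+c$. The same method finds all pairs $i,j$ with $r_i=r_j$ (Theorem~\ref{allpairs}), and so decides which of the inequalities in Theorem~\ref{interlace} are strict.

Where symmetry fails, it still holds approximately. By duality we may take $X=\sU$.

\begin{thm}\label{approx}
Let $w=u\sU v\sD u^R$ have margin $m$ and a core with $2\ell+1$ parts, and let $0\le k<n/2$.
\begin{enumerate}
\item[(a)] We have
$$
1\le\frac{r_k}{r_{n-k}}\le\frac{m+2}{m+1}.
$$
The upper bound is attained when $w=\sU^{m+1}\sD\sU^m$ and $k=m+1$.
\item[(b)] The difference $r_k-r_{n-k}$ is at most the coefficient of $q^k$ in
$$
q^{m+1}\left(1+\frac{q}{(1-q)^2}\right)^{\ell}.
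$$
This bound is attained when every part of the core is at least $k-m$.
\end{enumerate}
\end{thm}

The equalities in Theorem~\ref{main}(a) also come from a symmetry of all subsets. For $S\subseteq F(w)$, let $\up S$ be the number of covers $x\lhd y$ with $x\in S$ and $y\notin S$. Let $\dn S$ be the number with $x\notin S$ and $y\in S$, and put
$$
Z_k(\xi,\eta)=\sum_{\#S=k}\xi^{\up S}\eta^{\dn S}.
$$
Ideals are the subsets with $\dn S=0$ and filters are those with $\up S=0$. Thus $Z_k(1,0)=r_k$ and $Z_k(0,1)=r_{n-k}$.

\begin{thm}\label{subsets}
Suppose that $w$ is not a palindrome and has margin $m$. For $0\le k<n/2$, we have $Z_k(\xi,\eta)=Z_k(\eta,\xi)$ if and only if $k\le m$.
\end{thm}

In Section~\ref{bij} we construct an injection from filters to ideals and use it to prove the equalities in Theorem~\ref{main}(a) bijectively. Section~\ref{class} proves the whole of Theorem~\ref{main} by means of transfer matrices. It follows by counting that the injection is a bijection in cases (b) and (c) too. Theorems~\ref{approx} and~\ref{subsets} are proved in Sections~\ref{appsec} and~\ref{subsec}, and the last section contains remarks and questions. The proofs do not use Theorem~\ref{interlace} or Theorem~\ref{ESthm}.

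\section{Proof of symmetry up to the margin}\label{bij}

Throughout the rest of the paper we write
$$
\Delta_k(w)=\#\cI_k(w)-\#\cU_k(w)=r_k-r_{n-k}.
$$
The sets $\cI_k(w)$ and $\cU_k(w)$ are empty when $k<0$ or $k>n$. Our injection is built by repeating one local move, which we describe first.

\subsection{Bijection $\theta$ for a bend}

A {\em bend} of $w$ is a factor $Y\ol{Y}^aY$, where $Y$ is a letter and $a\ge1$. Having chosen a bend, let $w'$ be the word obtained by replacing it with $Y^{a+2}$, and let $w''$ be the word obtained by replacing it with $\ol{Y}$.

The bend involves $a+3$ elements of $F(w)$: a leftmost element $p$, a rightmost element $p'$, and a chain $C$ of $a+1$ elements between them. We regard $F(w')$ as a poset on the same set as $F(w)$, and $F(w'')$ as a poset on $F(w)-C$. See Figure~\ref{bendfig}.

\begin{figure}[ht]\centering
\begin{tikzpicture}[scale=.65]
\draw (0,1)--(1,2)--(3,0)--(4,1);
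\foreach \pt in {(0,1),(4,1)} \fill \pt circle(.12);
\foreach \pt in {(1,2),(2,1),(3,0)} \draw[fill=white] \pt circle(.12);
\draw (-.5,1) node{$p$} (4.6,1) node{$p'$} (2,-1.8) node{$w$};
\begin{scope}[shift={(7.5,0)}]
\draw (0,-1)--(4,3);
\foreach \pt in {(0,-1),(4,3)} \fill \pt circle(.12);
\foreach \pt in {(1,0),(2,1),(3,2)} \draw[fill=white] \pt circle(.12);
\draw (-.5,-1) node{$p$} (4.6,3) node{$p'$} (2,-1.8) node{$w'$};
\end{scope}
\begin{scope}[shift={(15,0)}]
\draw (0,1.5)--(1,.5);
\foreach \pt in {(0,1.5),(1,.5)} \fill \pt circle(.12);
\draw (-.5,1.5) node{$p$} (1.6,.5) node{$p'$} (.5,-1.8) node{$w''$};
\end{scope}
\end{tikzpicture}
\caption{The bend $\sU\sD^2\sU$ and its replacements, with the elements of $C$ in white\label{bendfig}}
\end{figure}

Given an ideal $I$ of $F(w)$, let $j=\#(I\cap C)$ and define $\theta(I)$ as follows.
\begin{enumerate}[label={T\arabic*}]
\item\label{T1} If $1\le j\le a$ and $I-C$ is an ideal of $F(w'')$, then $\theta(I)$ is this ideal of $F(w'')$.
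\item\label{T2} Otherwise $\theta(I)$ is the subset of $F(w')$ consisting of $I-C$ and the $j$ elements of $C$ which are lowest in $F(w')$.
\end{enumerate}
For filters, use the same rules with ``filter'' for ``ideal'' and ``highest'' for ``lowest.''

\begin{lem}\label{theta}
For each $k$, rules~\ref{T1} and~\ref{T2} define bijections
$$
\cI_k(w)\to\cI_k(w')\uplus\biguplus_{h=k-a}^{k-1}\cI_h(w'')
\qquad\text{and}\qquad
\cU_k(w)\to\cU_k(w')\uplus\biguplus_{h=k-a}^{k-1}\cU_h(w'').
$$
\end{lem}
\begin{proof}
The filters of $F(w)$ are the ideals of $F(\ol{w})$, so it is enough to treat ideals. Reading the fence from right to left turns a bend $\sD\sU^a\sD$ into $\sU\sD^a\sU$, so we may also assume $Y=\sU$.

The three fences have the same covers outside the bend. Fix a set $S\subseteq F(w)-C$ which satisfies the ideal condition at these covers. An ideal of $F(w)$ or $F(w')$ whose part outside $C$ is $S$ is determined by the number $j$ of its elements in $C$. The possible values are as follows.
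\begin{center}
\begin{tabular}{c|c|c|c}
$S\cap\{p,p'\}$&in $F(w)$&in $F(w')$&Is $S$ an ideal of $F(w'')$?\\ \hline
$\emptyset$&$0\le j\le a$&$j=0$&yes\\
$\{p,p'\}$&$1\le j\le a+1$&$j=a+1$&yes\\
$\{p'\}$&$1\le j\le a$&none&yes\\
$\{p\}$&$0\le j\le a+1$&$0\le j\le a+1$&no
\end{tabular}
\end{center}
In the first three rows, the values for $F(w)$ are the disjoint union of those for $F(w')$ and $\{1,\ldots,a\}$. In the last row the two sets of values agree. Finally, in case~\ref{T1} we recover $j$ as $k-\#S$.
\end{proof}

\subsection{Injection $\Psi$ for fences}

Call a word {\em positive} if it has the form $u\sU v\sD u^R$, and {\em admissible} if it is positive or a palindrome. For every $w$, at least one of $w$ and $\ol{w}$ is admissible. In each positive word $w=u\sU v\sD u^R$ which is not of the form $\sU^b\sD^c$, we choose a bend by the following rules.
\begin{enumerate}[label={B\arabic*}]
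\item\label{B1} If $v\sD$ has at least three runs, take its second run together with the letter on each side.
\item\label{B2} Otherwise $\sU v\sD=\sU^b\sD^c$ with $b,c\ge1$, and $u$ is not empty. Take the bend shown in parentheses:
$$
w=u_0\sU^b(\sU\sD^c\sU)u_0^R\ \text{ if }u=u_0\sU,\qquad
w=u_0(\sD\sU^b\sD)\sD^cu_0^R\ \text{ if }u=u_0\sD.
$$
\end{enumerate}

\begin{lem}\label{closed}
In case~\ref{B1}, each of $w'$ and $w''$ is either a palindrome or positive with the same $u$ as $w$. In case~\ref{B2}, the word $w'$ is a palindrome and $w''$ is positive with margin $m-1$.
\end{lem}
\begin{proof}
In case~\ref{B1} the claim is clear unless the bend contains the last letter of $v\sD$. If it does, then $v\sD=\sD^b\sU^a\sD$ with $b\ge1$. So $w'=u\sU\sD^{a+b+1}u^R$ is positive and $w''=u\sU\sD^{b-1}\sU u^R$ is a palindrome. In case~\ref{B2}, the pair $(w',w'')$ is
$$
(u_0\sU^{b+c+2}u_0^R,\ u_0\sU^b\sD u_0^R)\qquad\text{or}\qquad(u_0\sD^{b+c+2}u_0^R,\ u_0\sU\sD^cu_0^R),
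$$
and both pairs have the stated form.
\end{proof}

For admissible $w$ and $k<n/2$, we now define $\Psi:\cU_k(w)\to\cI_k(w)$ recursively. Let $V\in\cU_k(w)$.
\begin{enumerate}[label={PS\arabic*}]
\item\label{PS1} If $w$ is a palindrome, then $\Psi(V)$ is the image of $V$ under $x_i\mapsto x_{n+1-i}$.
\item\label{PS2} If $w=\sU^b\sD^c$ with $b,c\ge1$, then $\Psi(\emptyset)=\emptyset$. A nonempty $V$ consists of the maximum, $i$ elements to its left, and $j$ elements to its right. Increase $i$ by one if $b\ge c$, and increase $j$ by one otherwise. Then $\Psi(V)$ consists of the lowest $i$ elements on the left and the lowest $j$ on the right.
\item\label{PS3} In all other cases, apply $\theta$ at the chosen bend $Y\ol{Y}^aY$. If $\theta(V)$ is a filter of $F(w'')$ with at least $n-k-a$ elements, let $I'$ be its complement in $F(w'')$. Otherwise let $I'=\Psi(\theta(V))$, computed in the fence to which $\theta(V)$ belongs. Then $\Psi(V)$ is the ideal in $\cI_k(w)$ which $\theta$ sends to $I'$.
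\end{enumerate}

For example, take $\be=(1,1,1,2,1)$, so that $w=\sU(\sD\sU\sD)\sD\sU$, and let $V=\{x_4,x_5\}$. The first move deletes $\{x_3,x_4\}$ and leaves the filter $\{x_5\}$ of the fence with word $\sU(\sU\sD\sU)$ on $x_1,x_2,x_5,x_6,x_7$. The second move deletes $\{x_5,x_6\}$ and leaves the empty filter of $F(\sU\sD)$, which~\ref{PS2} sends to the empty ideal. Undoing the two moves inserts the lowest element of each deleted chain. So $\Psi(V)=\{x_3,x_6\}$.

\begin{thm}\label{Psi}
Let $w$ be admissible and let $k<n/2$. The map $\Psi:\cU_k(w)\to\cI_k(w)$ given by~\ref{PS1}--\ref{PS3} is an injection. It is a bijection if $w$ is a palindrome or if $k\le m$.
\end{thm}
\begin{proof}
In case~\ref{PS1} the reflection reverses the order of $F(w)$, so $\Psi$ is a bijection. In case~\ref{PS2} we have $k\le\max\{b,c\}$, so the longer side has room for the extra element. The map is clearly injective, and it is bijective when $k\le m=0$.

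For~\ref{PS3} we use induction on the length of $w$ and, for fixed length, on the number of runs. The word $w'$ has fewer runs than $w$, the word $w''$ is shorter, and both are admissible by Lemma~\ref{closed}. The fence $F(w'')$ has $n''=n-a-1$ elements. Since $k-a<n-k-a$, the sizes $h$ in Lemma~\ref{theta} split into the two sets
$$
H=\{h: k-a\le h\le\min\{k-1,\,n''-k\}\}\quad\text{and}\quad H^*=\{h: n-k-a\le h\le k-1\}.
$$
The set $H^*$ is invariant under $h\mapsto n''-h$. So complementation is a bijection from the filters of $F(w'')$ with size in $H^*$ to the ideals with size in $H^*$. Every $h\in H$ satisfies $2h<n''$. So, by induction, $\Psi$ injects $\cU_h(w'')$ into $\cI_h(w'')$ for $h\in H$, and it injects $\cU_k(w')$ into $\cI_k(w')$. Lemma~\ref{theta} now shows that $\Psi$ is well defined and injective on $\cU_k(w)$.

Suppose that $k\le m$. Then $h\le m-1$ for all $h\in H$. By Lemma~\ref{closed} and induction, all the injections just used are bijections, and hence so is $\Psi$.
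\end{proof}

For later use, note that in case~\ref{PS3} this proof gives
\begin{equation}\label{Deltarec}
\Delta_k(w)=\Delta_k(w')+\sum_{h\in H}\Delta_h(w'').
\end{equation}

\section{Proof of the classification of symmetric ranks}\label{class}

We first show that, up to a shift, the numbers $\Delta_k(w)$ of a positive word depend only on its core. We can then apply the local move at any part of the core, and in particular at a largest one. We write $[a]_q=1+q+\cdots+q^{a-1}$.

\subsection{Polynomial $t$ for necklaces}

Let $\kappa=1-q+q^2$ and
$$
A=\begin{pmatrix}1&0\\1&q\end{pmatrix},\qquad
B=\begin{pmatrix}1&q\\0&q\end{pmatrix},\qquad
J=\begin{pmatrix}1-q&q\\1&q-1\end{pmatrix}.
$$
Let $M(w)$ be the product obtained from $w$ by substituting $A$ for $\sU$ and $B$ for $\sD$. Think of the first row and column as standing for an element outside an ideal, and of the second as standing for an element inside it. Then $A$ and $B$ list the permitted transitions from $x_i$ to $x_{i+1}$, with weight $q$ when $x_{i+1}$ is inside. Hence
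\begin{equation}\label{transfer}
r(q;w)=(1,q)\,M(w)\,(1,1)^T.
\end{equation}
One checks directly that
\begin{equation}\label{Jrel}
JA=BJ,\qquad JB=AJ,\qquad J^2=\kappa\,\Id,
\end{equation}
and so $M(\ol{w})=JM(w)J/\kappa$. For a nonempty word $z$, define
$$
t(z)=\tr(M(z)J)/\kappa.
$$

Matrix formulas such as~\eqref{transfer} go back to~\cite{MGO}; see also~\cite{O}. Up to the order of the coordinates, $J$ is Jouteur's deformation of the map $x\mapsto1/x$. She proved that traces such as $t(z)$ are palindromic with positive coefficients~\cite[Theorem 2.15]{J}. Part (a) of the next result has an analogue for Jones polynomials of rational links, due to Ren and Yanagawa~\cite{RY}.

\begin{prop}\label{trace}
The following identities hold.
\begin{enumerate}
\item[(a)] If $w=u\sU v\sD u^R$ and $m=|u|$, then $r(q;w)-r(q;\ol{w})=q^{m+1}(1-q)\,t(v\sU)$.
\item[(b)] For any word $w$ and any $b\ge1$, we have $r(q;w)-q^br(q;\ol{w})=(1-q)\,t(w\sU\sD^{b-1}\sU)$.
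\end{enumerate}
\end{prop}
\begin{proof}
We have $J(1,1)^T=(1,q)^T$ and $(1,q)J=(1,q^2)$. So for $b\ge0$, equation~\eqref{transfer} gives
$$
\kappa\,\bigl(r(q;w)-q^br(q;\ol{w})\bigr)=\tr(M(w)K_b),
$$
where
$$
K_b=\kappa\,(1,1)^T(1,q)-q^b(1,q)^T(1,q^2)
=\begin{pmatrix}\kappa-q^b&q\kappa-q^{b+2}\\ \kappa-q^{b+1}&q\kappa-q^{b+3}\end{pmatrix}.
$$
In particular,
$$
K_0=(1-q)\begin{pmatrix}-q&q-q^2\\1-q&q\end{pmatrix}.
$$
Multiplying out, we find $AK_0A=BK_0B=qK_0$ and $BK_0A=q(1-q)AJ$. The first two identities give $M(u^R)K_0M(u)=q^mK_0$. Therefore, in the situation of (a),
$$
\tr(M(w)K_0)=q^m\tr(M(v)BK_0A)=q^{m+1}(1-q)\tr(M(v)AJ),
$$
as required. For $a\ge0$ we have
\begin{equation}\label{powers}
A^a=\begin{pmatrix}1&0\\ {[a]_q}&q^a\end{pmatrix},\quad
B^a=\begin{pmatrix}1&q[a]_q\\0&q^a\end{pmatrix},\quad
AB^aA=\begin{pmatrix}{[a+1]_q}&q^2[a]_q\\ {[a+2]_q}&q^2[a+1]_q\end{pmatrix}.
\end{equation}
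The last formula yields $(1-q)AB^{b-1}AJ=K_b$ for $b\ge1$, which proves (b).
\end{proof}

\begin{lem}\label{rotate}
We have $t(\ol{z})=t(z)$, and $t(Yy)=t(y\ol{Y})$ for every letter $Y$ and word $y$. Consequently $t(z)$ depends only on $\nu(z)$.
\end{lem}
\begin{proof}
The two identities follow from~\eqref{Jrel} and the cyclic invariance of the trace. By the first, $t(z)$ depends only on the run lengths $c_1,\ldots,c_p$ of $z$. By the second, we may move the first run to the end if we change its letter. For even $p$ this produces the run lengths $c_2,\ldots,c_{p-1},c_p+c_1$. For odd $p$ it produces $c_2,\ldots,c_p,c_1$. The lemma follows.
\end{proof}

We may therefore write $t(\nu)$ for a necklace $\nu$. For a necklace with one part, \eqref{powers} gives
\begin{equation}\label{onepart}
t(\nk{N})=\frac{(1-q)(1-q^N)+q[N]_q}{\kappa}=[N]_q.
\end{equation}
Equation~\eqref{powers} also gives the matrix form of Lemma~\ref{theta}, namely
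$$
AB^aA=A^{a+2}+q[a]_qB.
$$
Suppose that $\nu$ has size $N$ and at least three parts, and choose a part $a$. Represent $\nu$ by a word with an odd number of runs in which the chosen part is an interior run $\sD^a$. Applying the last identity at this run gives
\begin{equation}\label{trec}
t(\nu)=t(\nu')+q[a]_q\,t(\nu''),
\end{equation}
where $\nu'$ has size $N$ and two fewer parts than $\nu$, and $\nu''$ has size $N''=N-a-1$. Recurrences of a similar kind, also coming from matrix identities, were used by Kantarc\i\ O\u{g}uz, \"Ozel, and Ravichandran~\cite{OOR} to prove unimodality for circular fences.

We will need $\nu'$ and $\nu''$ explicitly. If $\nu=\nk{b,a,c}$ then $\nu'=\nk{N}$, while $\nu''=\nk{b-1,1,c-1}$ if $b,c\ge2$ and $\nu''=\nk{b+c-1}$ otherwise. If $\nu=\nk{d,b,a,c,e,\ldots}$ has at least five parts, then $\nu'=\nk{d,a+b+c,e,\ldots}$ and
\begin{equation}\label{nu2}
\nu''=\begin{cases}
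\nk{d,b-1,1,c-1,e,\ldots}&\text{if }b,c\ge2,\\
\nk{d+1,c-1,e,\ldots}&\text{if }b=1<c,\\
\nk{d,b-1,e+1,\ldots}&\text{if }c=1<b,\\
\nk{d+e+1,\ldots}&\text{if }b=c=1.
\end{cases}
\end{equation}
The parts represented by the dots, if there are any, are unchanged.

\subsection{Coefficients $\mu_i$ for necklaces}

The inductions in this subsection are on the size of a necklace and, for fixed size, on its number of parts. The induction hypothesis thus applies to both $\nu'$ and $\nu''$.

\begin{lem}\label{mu}
For each necklace $\nu$ of size $N$ there are nonnegative integers $\mu_i(\nu)$, with $\mu_0(\nu)=1$, such that
\begin{equation}\label{mudef}
(1-q)\,t(\nu)=\sum_{0\le i<N/2}\mu_i(\nu)\,(q^i-q^{N-i}).
\end{equation}
In the situation of~\eqref{trec}, and for $0\le i<N/2$, they satisfy
\begin{equation}\label{murec}
\mu_i(\nu)=\mu_i(\nu')+\sum_h\mu_h(\nu''),
\end{equation}
where the sum is over $\max\{0,i-a\}\le h\le\min\{i-1,\,N-a-1-i\}$.
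\end{lem}
\begin{proof}
For one part, use~\eqref{onepart}. Otherwise multiply~\eqref{trec} by $1-q$ and expand the right side by induction. For $0\le h<N''/2$ we have
$$
q[a]_q\,(q^h-q^{N''-h})=\sum_{i=h+1}^{h+a}(q^i-q^{N-i}).
$$
The terms with $N-h-a\le i\le h+a$ sum to zero, because this range is invariant under $i\mapsto N-i$. The terms that remain are those with $h+1\le i\le\min\{h+a,\,N''-h\}$, and they all have $2i\le N''+a<N$. This proves~\eqref{mudef} and~\eqref{murec}. Nonnegativity follows from~\eqref{murec}. So does $\mu_0(\nu)=1$, since the sum is empty when $i=0$.
\end{proof}

The next result is the main step in the classification.

\begin{thm}\label{zeros}
Let $\nu$ be a necklace with size $N$ and largest part $a$, and let $1\le i<N/2$. Then $\mu_i(\nu)=0$ if and only if either $i\ge N-a$, or $\nu$ is exceptional and $i=(N-1)/2$.
\end{thm}
\begin{proof}
If $\nu$ has one part then $a=N$, and the result follows from~\eqref{onepart}. So assume that there are at least three parts. We use~\eqref{murec} at a largest part $a$, whose neighbors we call $b$ and $c$. Note that $a+b+c$ is the unique largest part of $\nu'$.

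We first show that each condition is sufficient. If $i\ge N-a$, then the sum in~\eqref{murec} is empty and $\mu_i(\nu')=0$ by induction. Next let $\nu=\nk{d,1,a,1,e}$ with $d+e=a+1$, and let $i=a+1$. Using the displayed part $a$, we get $\nu'=\nk{d,a+2,e}$ and $\nu''=\nk{a+2}$. Since $i=N-(a+2)$, we have $\mu_i(\nu')=0$. Every $h$ in the sum is at least $i-a=1$, so $\mu_h(\nu'')=0$. Hence $\mu_i(\nu)=0$ in both cases.

For the converse, suppose that $\mu_i(\nu)=0$ and $i<N-a$. Then every term on the right of~\eqref{murec} vanishes. If $i\le a$, the sum would contain $\mu_0(\nu'')=1$. So
\begin{equation}\label{sizes}
i\ge a+1\qquad\text{and}\qquad N\ge2i+1\ge2a+3.
\end{equation}
The index $h=i-a$ occurs in the sum and satisfies $1\le h<N''/2$. Let $a''$ be the largest part of $\nu''$. By induction, either $h\ge N''-a''$, or $\nu''$ is exceptional and $2h=N''-1$.

The second alternative is impossible. It gives $2i=N+a-2$, which forces $a=1$. Then $\nu$ consists of $N\ge5$ ones, and $\nu''$ consists of a $3$ and $N-5$ ones. But an exceptional necklace with largest part $3$ has five parts and size $9$, whereas $\nk{3,1,1,1,1}$ has size $7$. So the first alternative holds, and together with~\eqref{sizes} it gives
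\begin{equation}\label{big}
a''\ge N-1-i\ge i\ge a+1.
\end{equation}

Since $a''>a$, at least one of $b$ and $c$ equals $1$. If $\nu$ had three parts, we would then have $N\le2a+1$, contrary to~\eqref{sizes}. So $\nu=\nk{d,b,a,c,e,\ldots}$ has at least five parts and~\eqref{nu2} applies.

Suppose that $b=1<c$. Then $a''>a$ forces $d=a$ and $a''=a+1$. Equality holds throughout~\eqref{big}, so $N=2a+3$. On the other hand, $N\ge d+b+a+c+e\ge2a+4$, a contradiction. The case $c=1<b$ is excluded in the same way. Therefore
$$
b=c=1,\qquad \nu'=\nk{d,a+2,e,\ldots},\qquad a''=d+e+1.
$$

Now apply the induction hypothesis to the equation $\mu_i(\nu')=0$. Suppose that $\nu'$ is exceptional and $i=(N-1)/2$. Its unique largest part is $a+2$, so $d=e=1$ and $N=2a+7$. This gives $a''=3<a+3=i$, contrary to~\eqref{big}. We must therefore have $i\ge N-a-2$. By~\eqref{sizes},
$$
a+2\ge N-i\ge i+1\ge a+2,
$$
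so that $i=a+1$ and $N=2a+3$. By~\eqref{big} we have $d+e\ge a$. The five displayed parts of $\nu$ thus sum to at least $2a+2=N-1$. As the number of parts is odd, there can be no others. Hence $\nu=\nk{d,1,a,1,e}$ with $d+e=a+1$, and $i=(N-1)/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Replacing $w$ by $\ol{w}$ reverses the rank sequence and changes neither the margin nor the core. So assume that $w$ is positive. Let $\nu$ be its core, of size $N=n-2m-2$. By Proposition~\ref{trace}(a) and Lemma~\ref{mu},
\begin{equation}\label{Deltamu}
\Delta_k(w)=\begin{cases}0&\text{if }k\le m,\\ \mu_{k-m-1}(\nu)&\text{if }m<k<n/2.\end{cases}
\end{equation}
In particular $\Delta_{m+1}(w)=1$. For $m+2\le k<n/2$, apply Theorem~\ref{zeros} with $i=k-m-1$. The condition $i\ge N-a$ becomes $k\ge n-m-a-1$, and the condition $i=(N-1)/2$ becomes $k=(n-1)/2$.
\end{proof}

Theorem~\ref{main} compares $r_i$ and $r_j$ when $i+j=n$. The next theorem does so when $i+j>n$. Applying it to $\ol{w}$ settles the case $i+j<n$.

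\begin{thm}\label{allpairs}
Let $w$ be any word of length $n-1$. Suppose that $0\le i<j\le n$ and $i+j=n+b$ with $b\ge1$, and let $\nu=\nu(w\sU\sD^{b-1}\sU)$. Then $r_i\ge r_j$. Equality holds if and only if either some part of $\nu$ is at least $j$, or $\nu$ is exceptional and $j=i+1$.
\end{thm}
\begin{proof}
The necklace $\nu$ has size $N=i+j$, so $i<N/2$. Taking the coefficient of $q^i$ in Proposition~\ref{trace}(b) gives
\begin{equation}\label{rirj}
r_i(w)-r_j(w)=\mu_i(\nu)\ge0.
\end{equation}
This step does not need the assumption $j\le n$. With that assumption we have $i\ge b\ge1$, and Theorem~\ref{zeros} gives the cases of equality.
\end{proof}

\section{Proof of approximate symmetry}\label{appsec}

\subsection{The ratio}

We will find the best constant for each prefix $u$, and not only for each margin. For a word $u$ of length $m$, let
$$
f(u)=\#\cU_{m+1}(u\sU\sD u^R).
$$

\begin{thm}\label{ratio}
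If $w=u\sU v\sD u^R$ and $0\le k<n/2$, then
$$
1\le\frac{r_k}{r_{n-k}}\le1+\frac1{f(u)}.
$$
The upper bound is attained when $v$ is empty and $k=m+1$.
\end{thm}
\begin{proof}
The lower bound follows from Theorem~\ref{Psi}, and the last statement holds because $\Delta_{m+1}(w)=1$. It remains to prove that
\begin{equation}\label{goal}
f(u)\,\Delta_k(w)\le\#\cU_k(w).
\end{equation}
Keeping $u$ fixed, we use the induction from the proof of Theorem~\ref{Psi}. We allow $w$ to be a palindrome as well, in which case~\eqref{goal} is trivial.

Suppose that~\ref{B1} applies. By Lemma~\ref{closed}, the induction hypothesis holds for $w'$ and $w''$. Equation~\eqref{Deltarec} and Lemma~\ref{theta} then give
$$
f(u)\,\Delta_k(w)\le\#\cU_k(w')+\sum_{h\in H}\#\cU_h(w'')\le\#\cU_k(w).
$$

Otherwise $w=u\sU^b\sD^cu^R$, and we may assume that $k>m$. By~\eqref{Deltamu} we have $\Delta_k(w)=\Delta_{k-m}(\sU^b\sD^c)$. This number is at most $1$, since an ideal missed by~\ref{PS2} has no element on the side which that rule enlarges. By Theorem~\ref{allpairs} we have $\#\cU_k(w)\ge\#\cU_{m+1}(w)$. So it suffices to show that $\#\cU_{m+1}(w)\ge f(u)$.

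The fence $F(w)$ is obtained from $F(u\sU\sD u^R)$ by lengthening segments. When a segment is lengthened, a filter containing its highest $j$ elements can be sent to the set which contains the highest $j$ elements of the new segment and is unchanged elsewhere. This set omits the bottom of the segment, and it contains the top whenever the old filter did. So it is a filter. The map is injective and preserves size, which completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{approx}(a)]
The middle element of $F(u\sU\sD u^R)$ is maximal, and deleting it leaves copies of $F(u)$ and $F(u^R)$. For each $0\le i\le m$, we obtain a filter of size $m+1$ by taking the middle element, a filter of size $i$ in the first copy, and a filter of size $m-i$ in the second. So $f(u)\ge m+1$. If $u=\sU^m$, then both copies are chains, and a filter avoiding the middle element has at most $m$ elements. So $f(\sU^m)=m+1$. Now apply Theorem~\ref{ratio}.
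\end{proof}

\subsection{The difference}

The bound on the difference comes from the following monotonicity property.

\begin{lem}\label{mono}
Let $\nu$ have size $N$ and let $0\le i<N/2$. Increasing a part of $\nu$ does not decrease $\mu_i(\nu)$.
\end{lem}
\begin{proof}
For one part this is clear from~\eqref{onepart}. Otherwise let $a$ be the part in question, and represent $\nu$ by a word $\sU^b\sD^a\sU^cy$ whose run lengths are the parts of $\nu$. By Lemma~\ref{rotate},
$$
t(\nu)=t(z\sU\sD^a\sU),\qquad\text{where } z=\sD^{c-1}\ol{y}\,\sU^{b-1}.
$$
The word $z$ does not depend on $a$, and $F(z)$ has $N-a-1$ elements. By~\eqref{rirj} we have $\mu_i(\nu)=r_i(z)-r_{N-i}(z)$. Increasing $a$ by one therefore adds $r_{N-i}(z)-r_{N+1-i}(z)$ to $\mu_i(\nu)$. The sum of these two subscripts exceeds $N$, so the quantity added is nonnegative by~\eqref{rirj} again.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{approx}(b)]
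Both quantities vanish when $k\le m$, so assume that $i=k-m-1\ge0$. By~\eqref{Deltamu} and Lemma~\ref{mono}, it suffices to prove that $\mu_i(\nu)$ equals the stated coefficient whenever all parts of $\nu=\nk{c_1,\ldots,c_{2\ell+1}}$ exceed $i$. Since $B^c=JA^cJ/\kappa$, we have
$$
t(\nu)=\kappa^{-\ell-1}\tr(A^{c_1}JA^{c_2}J\cdots A^{c_{2\ell+1}}J).
$$
We work with power series modulo $q^{i+1}$, where $\kappa$ and $1-q$ are invertible. By~\eqref{powers}, each $A^{c_j}J$ is congruent to
$$
\begin{pmatrix}1&0\\1/(1-q)&0\end{pmatrix}J=\begin{pmatrix}1-q&q\\1&q/(1-q)\end{pmatrix}.
$$
This matrix has determinant $0$ and trace $\kappa/(1-q)$. Hence
$$
(1-q)\,t(\nu)\equiv\frac{1-q}{\kappa^{\ell+1}}\left(\frac{\kappa}{1-q}\right)^{2\ell+1}=\left(1+\frac{q}{(1-q)^2}\right)^{\ell}\pmod{q^{i+1}},
$$
and we finish by comparing coefficients of $q^i$.
\end{proof}

\section{Proof of partial symmetry for arbitrary subsets}\label{subsec}

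To count all subsets by their size and the statistics $\up$ and $\dn$, we replace $A$ and $B$ by
$$
\hat A=\begin{pmatrix}1&\eta q\\ \xi&q\end{pmatrix}\qquad\text{and}\qquad
\hat B=\begin{pmatrix}1&\xi q\\ \eta&q\end{pmatrix}.
$$
Let $\hat M(w)$ be the corresponding product. As in~\eqref{transfer},
$$
\sum_kZ_k(\xi,\eta)\,q^k=(1,q)\,\hat M(w)\,(1,1)^T.
$$
We will shorten such products with the Cayley--Hamilton theorem, as is classical in the study of trace identities; see for instance~\cite{H}.

\begin{proof}[Proof of Theorem~\ref{subsets}]
Passing to the dual poset exchanges $\up$ and $\dn$. So we may assume that $w=u\sU v\sD u^R$, and we have
$$
E(w):=\sum_k\bigl(Z_k(\xi,\eta)-Z_k(\eta,\xi)\bigr)q^k=(1,q)\bigl(\hat M(w)-\hat M(w^R)\bigr)(1,1)^T.
$$

Both $\hat A$ and $\hat B$ have trace $\tau=1+q$ and determinant $\delta=q(1-\xi\eta)$. Their product has trace $\zeta=1+(\xi^2+\eta^2)q+q^2$. The Cayley--Hamilton theorem gives
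\begin{equation}\label{rules}
\hat A^2=\tau\hat A-\delta\,\Id,\qquad \hat A\hat B\hat A=\zeta\hat A+\delta\hat B-\tau\delta\,\Id,
\end{equation}
as well as the same two rules with $\hat A$ and $\hat B$ exchanged. For the second rule, multiply $\hat A\hat B=\zeta\,\Id-(\tau\,\Id-\hat B)(\tau\,\Id-\hat A)$ on the right by $\hat A$. Applying the four rules for as long as possible, we obtain polynomials $\alpha_0,\ldots,\alpha_4$ in $q,\xi,\eta$ such that
$$
\hat M(\sU v\sD)=\alpha_0\,\Id+\alpha_1\hat A+\alpha_2\hat B+\alpha_3\hat A\hat B+\alpha_4\hat B\hat A.
$$
Every product appearing in~\eqref{rules} is a palindrome. So the mirror images of the same steps give the same expression for $\hat M(\sD v^R\sU)$, except that $\alpha_3$ and $\alpha_4$ are exchanged. With $G=\hat A\hat B-\hat B\hat A$, it follows that
\begin{equation}\label{comm}
\hat M(\sU v\sD)-\hat M(\sD v^R\sU)=(\alpha_3-\alpha_4)\,G.
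\end{equation}

The rules for $\hat A^2$ and $\hat B^2$ imply $\hat AG\hat A=\hat BG\hat B=\delta G$. Hence $\hat M(u)G\hat M(u^R)=\delta^mG$, and so $E(w)=\delta^m(\alpha_3-\alpha_4)E(\sU\sD)$. For the fence $F(\sU\sD)$ we have $Z_0=Z_3=1$, $Z_1=2\xi+\eta^2$, and $Z_2=2\eta+\xi^2$. Therefore
$$
E(w)=(1-\xi\eta)^m(\xi-\eta)(2-\xi-\eta)\cdot q^{m+1}(1-q)(\alpha_3-\alpha_4).
$$
This proves the symmetry for $k\le m$.

Now let $m<k<n/2$ and $i=k-m-1$, so that $0\le2i\le|v|$. We must show that the coefficient of $q^i$ in $(1-q)(\alpha_3-\alpha_4)$ is a nonzero polynomial in $\xi$ and $\eta$. At $\xi=\eta=1$ we have $\delta=0$ and $\zeta=\tau^2$. Each rule then keeps the first and last letters of a word and contributes a factor $\tau$ for every letter removed. So $\alpha_3$ specializes to $(1+q)^{|v|}$ and $\alpha_4$ to $0$. The coefficient in question thus takes the value $\binom{|v|}{i}-\binom{|v|}{i-1}$, which is positive.
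\end{proof}

\section{Comments and open questions}

We close with a further consequence of the method and two problems which we have not solved.

\subsection{Circular fences}

A circular fence is obtained from $F(\sU v\sD)$ by identifying its two end elements. Its rank sequence is symmetric. This was proved in~\cite{OR}, and bijectively in~\cite{ES}. Define $\up$ and $\dn$ using the edges of the resulting cycle. The generating function for all subsets is then $\tr\hat M(\sU v\sD)$. Since $\tr G=0$, equation~\eqref{comm} shows that for a circular fence $Z_k(\xi,\eta)=Z_k(\eta,\xi)$ holds for every $k$. Our proofs of this fact and of Theorem~\ref{subsets} are algebraic.

\begin{question}
For $k\le m$, is there an explicit involution on the $k$-element subsets of a fence which exchanges $\up$ and $\dn$? Is there one for circular fences and all $k$?
\end{question}

\subsection{The shape of the differences}

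Theorem~\ref{zeros} implies that the sequence $\mu_0(\nu),\mu_1(\nu),\ldots$ has no internal zeros. It need not be log-concave, since for $\nu=\nk{2,2,2}$ it is $1,1,2$.

\begin{question}
Is the sequence $|r_k-r_{n-k}|$, for $0\le k<n/2$, unimodal for every fence?
\end{question}

Taking $b>n$ in~\eqref{rirj} shows that every rank sequence of a fence occurs, followed by zeros, as a sequence $\mu_i(\nu)$. By~\eqref{Deltamu} it is then the sequence of nonzero differences of a larger fence. So a positive answer would contain the unimodality theorem of~\cite{OR}.

\begin{thebibliography}{99}

\bibitem{ES} S. Elizalde and B. E. Sagan, Partial rank symmetry of distributive lattices for fences, arXiv:2201.03044.

\bibitem{H} R. D. Horowitz, Characters of free groups represented in the two-dimensional special linear group, {\em Comm. Pure Appl. Math.} 25 (1972), 635--649.

\bibitem{J} P. Jouteur, Symmetries of the $q$-deformed real projective line, arXiv:2503.02122.

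\bibitem{O} E. Kantarc\i\ O\u{g}uz, Oriented posets, rank matrices and $q$-deformed Markov numbers, arXiv:2206.05517.

\bibitem{OOR} E. Kantarc\i\ O\u{g}uz, C. Y. \"Ozel, and M. Ravichandran, Chainlink polytopes and Ehrhart-equivalence, arXiv:2211.08382.

\bibitem{OR} E. Kantarc\i\ O\u{g}uz and M. Ravichandran, Rank polynomials of fence posets are unimodal, {\em Discrete Math.} 346 (2023), arXiv:2112.00518.

\bibitem{KMRWY} T. Kogiso, K. Miyamoto, X. Ren, M. Wakui, and K. Yanagawa, Arithmetic on $q$-deformed rational numbers, arXiv:2403.08446.

\bibitem{MSS} T. McConville, B. E. Sagan, and C. Smyth, On a rank-unimodality conjecture of Morier-Genoud and Ovsienko, {\em Discrete Math.} 344 (2021), arXiv:2008.13232.

\bibitem{MGO} S. Morier-Genoud and V. Ovsienko, $q$-deformed rationals and $q$-continued fractions, {\em Forum Math. Sigma} 8 (2020), arXiv:1812.00170.

\bibitem{RY} X. Ren and K. Yanagawa, Transposes in the $q$-deformed modular group and their applications to $q$-deformed rational numbers, arXiv:2502.02974.

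\end{thebibliography}

\end{document}
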